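# Short proofs of freeness and strong normalisation for the Functional Machine Calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barrett's thesis proves two main theorems about the simply-typed Functional Machine Calculus: modulo ten local equations it is the free Cartesian closed category, and its terms are strongly normalising. We give short, self-contained proofs of both. The first follows from one bracket-abstraction lemma and the uniqueness of products and exponentials. The second is a direct reducibility argument that tests a term from both sides.

## 1. Introduction

The Functional Machine Calculus (FMC) of Heijltjes [6] is a λ-calculus for a machine with several stacks. We reprove the two main theorems of Barrett [1], stated precisely in Sections 2 and 6.

- **Theorem A.** Closed typed terms, modulo the equational theory, form a category equivalent to the free Cartesian closed category (CCC). The locations and the higher-order signature are arbitrary.
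- **Theorem B.** Typed terms are strongly normalising under beta and permutation reduction together.

### Previous proofs

Completeness of the FMC for CCCs is due to Barrett, Heijltjes and McCusker [2]. The only proof of the full Theorem A that I know is in [1, Chapters 4–5]. It first derives the substitution form of β from the local equations. It then defines four translations: two between the λ-calculus and the one-stack calculus, and two between one stack and many. It checks the equations under two of them and verifies four round trips, each by induction on terms.

Theorem B was proved in [1, 2] with Gandy-style monotone functionals. Heijltjes [8] gave another proof, for a larger calculus. There, reducibility yields a finite measured evaluation, a second argument compares the measure with reduction, and affine steps terminate for a separate reason. In [7] he characterises strong normalisation by quantitative types.

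### What is new

The theorems are known. The contribution is their proofs.

For Theorem A we define one translation and check the equations once. A single induction (Lemma 3) replaces all four round trips and gives a universal property of the many-stack calculus itself (Theorem 4). We never reduce to one stack and never substitute in an FMC term. The substitution form of β becomes a corollary.

For Theorem B we apply reducibility directly to strong normalisation. There is no quantitative interpretation, no evaluation relation and no separate termination argument for permutations. Unlike the quantitative proofs, ours gives no bound on reduction lengths.

The combinators in Section 3 are those of [1]. Lemma 3 follows the ideas of functional completeness [9], categorical combinators [3] and the κ-calculus [5]. Section 6 adapts Tait's method [12], in the ⊤⊤ form of Lindley and Stark [10] (see also [4]), to the pattern of Heijltjes's machine-termination proof [6]. Lemma 6(d) is a perpetuality lemma in the style of [11, 7].

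We assume no result about the FMC and no normalisation theorem. From [9] we use only the existence of free CCCs and λ-notation for morphisms of a CCC.

## 2. The calculus and Theorem A

**Types.** Fix a set of locations $a,b,\dots$ with a main location $o$. A *memory* is a family of finite lists indexed by locations, almost all empty, with tops on the right. A position in one of the lists is a *slot*. Memories are concatenated pointwise, with unit $\varepsilon$. The memory with the single entry $e$ at $a$ is $a(e)$. Thus $a(e)\,b(e')=b(e')\,a(e)$ for $a\ne b$.

A *value type* $\tau$ is a base type $\alpha$ or an arrow $s\Rightarrow t$. Here $s,t$ are *memory types*, that is, memories of value types. Unlike [1], we do not write the input of an arrow in reverse. A signature gives base types, computation constants $c:s\Rightarrow t$ and value constants $v:\tau$.

**Terms.** Computations and values are
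$$M ::= \star \mid [V]a.M \mid a\langle x\rangle.M \mid c.M \mid {?V}.M,\qquad V ::= x\mid v\mid {!M}.$$
The pop $a\langle x\rangle$ binds $x$. We omit a final $\star$ and the location $o$. Variables and constants have their declared types, and $!M$ has the type of $M$. Let $h$ stand for $c$, or for $?V$ with the type of $V$. With the context $\Gamma$ implicit, the remaining rules are
$$\frac{}{\star:s\Rightarrow s}\qquad
\frac{V:\tau\quad M:s\,a(\tau)\Rightarrow t}{[V]a.M:s\Rightarrow t}\qquad
\frac{x:\tau\vdash M:s\Rightarrow t}{a\langle x\rangle.M:s\,a(\tau)\Rightarrow t}\qquad
\frac{h:p\Rightarrow q\quad M:rq\Rightarrow t}{h.M:rp\Rightarrow t}.$$

As in [1], we translate typing derivations, so a typed term comes with its derivation. The appendix shows that forgetting derivations gives the same category.

*Sequencing* $M;N$ replaces the final $\star$ of $M$ by $N$, avoiding capture. It is associative with unit $\star$. A term $M:s\Rightarrow t$ can be *framed* to $M^r:rs\Rightarrow rt$. We usually leave frames implicit, since the input type determines them. A *producer of $s$* is a possibly open computation of type $\varepsilon\Rightarrow s$.

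For a memory $\vec x:s$ of distinct variables, $[\vec x]$ pushes it and $\langle\vec x\rangle$ pops it. Both take the locations in a fixed order.

**Equations.** Equality is the least typed congruence, closed under sequencing and framing, that contains the ten laws of [1, §4.2]. Here $S$ is a producer of $s$, and $\vec x:s$ is fresh.

| Name | Law | Conditions |
|---|---|---|
| id | $\langle\vec x\rangle.[\vec x]=\star$ | |
| beta | $[V]a.a\langle f\rangle.{?f}={?V}$ | |
| force | ${?!M}=M$ | |
| thunk | ${!?V}=V$ | |
| eta | $S;\langle\vec x\rangle.[!([\vec x];N)]a=[!(S;N)]a$ | $N:rs\Rightarrow t$ |
| diag | $S;\langle\vec x\rangle.[\vec x].[\vec x]=S;S$ | |
| term | $S;\langle\vec x\rangle=\star$ | |
| inter | $S;\langle\vec x\rangle.(P;[\vec x])=P;S$ | $P:p\Rightarrow q$ |
| reloc | $[V]a.a\langle y\rangle.[y]b=[V]b$ | $a\neq b$ |
| perm | $[V]b.a\langle y\rangle.M=a\langle y\rangle.[V]b.M$ | $a\ne b$, $y$ not free in $V$ |

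Let $\mathcal F$ be the category whose objects are memory types and whose morphisms $s\to t$ are closed computations $s\Rightarrow t$ modulo equality. Composition is sequencing. We write composition in diagram order in every category.

Put $|\alpha|=\alpha$ and $|s\Rightarrow t|=|s|\to|t|$. Let $|s|$ be the product of the $|\tau_i|$ over the entries $\tau_i$ of $s$, in a fixed order and bracketing. In particular $|\varepsilon|=1$ and $|a(\tau)|=|\tau|$.

Let $\Lambda$ be the free CCC on the base types and on generators $c:|s|\to|t|$ and $v:1\to|\tau|$. Its objects are the simple types. Freeness means that every interpretation of the base types and generators in a CCC with chosen structure extends to exactly one *strict* functor, meaning one that preserves the chosen structure exactly.

**Theorem A.** *$\mathcal F$ is Cartesian closed. There is a Cartesian closed equivalence $\mathcal F\to\Lambda$ that sends $s$ to $|s|$ and constants to generators.*

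Taking a single location gives the corresponding theorem of [1] for the sequential λ-calculus, and hence also the equivalence of the two calculi.

## 3. Combinators

**Lemma 1.**

(a) *If $a\neq b$, then $[V]a.[W]b=[W]b.[V]a$. Hence $[\vec x\vec y]=[\vec x];[\vec y]$.*

(b) (Testing.) *Let $M,N:rs\Rightarrow t$ and let $\vec x:s$ be fresh. If $[\vec x];M=[\vec x];N$, then $M=N$.*

*Proof.* (a) By (id), (perm) and (inter), in that order,
$$[V]a.[W]b=[V]a.[W]b.a\langle x\rangle.[x]a=[V]a.a\langle x\rangle.[W]b.[x]a=[W]b.[V]a.$$
(b) By (id), $M=\langle\vec x\rangle.([\vec x];M)$, and likewise for $N$. ∎

Let $M:r\Rightarrow s$, $N:r\Rightarrow t$ and $L:sr\Rightarrow t$ be closed. With $\vec x:s$, $\vec y:t$ and $\vec z:r$, define
$$\begin{aligned}
\mathsf{fst}&=\langle\vec y\rangle &&: st\to s\\
\mathsf{snd}&=\langle\vec y\rangle.(\langle\vec x\rangle;[\vec y]) &&: st\to t\\
\mathsf{pair}(M,N)&=(\langle\vec z\rangle.[\vec z].[\vec z]);(\langle\vec z\rangle.(M;[\vec z]));N &&: r\to st\\
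\mathsf{rel}&=a\langle y\rangle.[y]b &&: a(\tau)\to b(\tau)\\
\mathsf{ev}&=\langle f\rangle.{?f} &&: s\,o(s\Rightarrow t)\to t\\
\mathsf{cur}(L)&=\langle\vec z\rangle.[!([\vec z];L)] &&: r\to o(s\Rightarrow t).
\end{aligned}$$
For producers $R,S,T$ of $r,s,t$ we have
$$\begin{aligned}
&(1)\quad S;T;\mathsf{fst}=S,\qquad S;T;\mathsf{snd}=T,\\
&(2)\quad R;\mathsf{pair}(M,N)=(R;M);(R;N),\\
&(3)\quad [V]a;\mathsf{rel}=[V]b,\\
&(4)\quad [V];\mathsf{ev}={?V},\\
&(5)\quad R;\mathsf{cur}(L)=[!(R;L)].
\end{aligned}$$
The first half of (1) is (term). For the second, $S;T;\mathsf{snd}=S;\langle\vec x\rangle;T=T$ by (inter) and (term). Rule (2) is (diag) followed by (inter). Rule (3) is (reloc), or (id) when $a=b$. Rules (4) and (5) are (beta) and (eta).

**Lemma 2.** *$\mathcal F$ is a CCC with terminal object $\varepsilon$, products $(st,\mathsf{fst},\mathsf{snd})$ and exponentials $(o(s\Rightarrow t),\mathsf{ev})$. For closed $M$ we have $M^r=\mathsf{pair}(\mathsf{fst},\mathsf{snd};M)=\mathrm{id}_r\times M$.*

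*Proof.* By (term) with $\vec x$ empty, every producer of $\varepsilon$ equals $\star$. By testing, $\langle\vec x\rangle$ is therefore the only morphism $s\to\varepsilon$.

A producer followed by a morphism is a producer. So testing with (1) and (2) gives
$$\mathsf{pair}(M,N);\mathsf{fst}=M,\qquad \mathsf{pair}(M,N);\mathsf{snd}=N,\qquad K;\mathsf{pair}(M,N)=\mathsf{pair}(K;M,\,K;N).$$
Testing on $[\vec x];[\vec y]$ gives $\mathsf{pair}(\mathsf{fst},\mathsf{snd})=\star$ and the formula for $M^r$. Hence $K=\mathsf{pair}(K;\mathsf{fst},\,K;\mathsf{snd})$ for every $K:r\to st$, and $st$ is a product.

By (4), (5), (force) and (thunk),
$$\begin{aligned}
R;\mathsf{cur}(L);\mathsf{ev}&={?!(R;L)}=R;L,\\
R;K;\mathsf{cur}(L)&=[!(R;K;L)]=R;\mathsf{cur}(K;L),\\
[f];\mathsf{cur}(\mathsf{ev})&=[!?f]=[f].
\end{aligned}$$
By testing, the first line gives $(\mathrm{id}_s\times\mathsf{cur}(L));\mathsf{ev}=L$. The other two give $K=K;\mathsf{cur}(\mathsf{ev})=\mathsf{cur}((\mathrm{id}_s\times K);\mathsf{ev})$ for every $K:r\to o(s\Rightarrow t)$. ∎

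Each $s$ is a concatenation of singletons, hence their product, and $\mathsf{rel}$ is invertible by (3). Composites of $\mathsf{fst}$, $\mathsf{snd}$ and $\mathsf{rel}$ therefore give a product cone, indexed by the slots of $s$:
$$\mathsf{pr}_i:s\to o(\tau_i),\qquad [\vec x];\mathsf{pr}_i=[x_i].$$
By Lemma 1, this equation holds for every way of writing $s$ as a concatenation, and it determines $\mathsf{pr}_i$. In particular, $\mathsf{fst}$, $\mathsf{snd}$ and $\mathsf{rel}$ commute with the projections onto corresponding slots.

Let $\mathcal G$ be the least class of morphisms that contains $\star,\mathsf{fst},\mathsf{snd},\mathsf{rel},\mathsf{ev}$, all $c$ and all $[v]$, and is closed under composition, $\mathsf{pair}$ and $\mathsf{cur}$. By Lemma 2 it is closed under framing.

**Lemma 3 (Abstraction).** *For $\Gamma=x_1:\tau_1,\dots,x_n:\tau_n$, let $X=[x_1]\cdots[x_n]:\varepsilon\Rightarrow g$. Every $\Gamma\vdash M:s\Rightarrow t$ equals $X;G$ for some $G:sg\to t$ in $\mathcal G$. In particular, every morphism of $\mathcal F$ lies in $\mathcal G$.*

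*Proof.* Call $M$ *good* if it has this form. Framing preserves goodness. Each $G\in\mathcal G$ is good, since $G=X;\mathsf{fst};G$ by (term). A sequence of good terms is good, because testing with (1) and (2) gives
$$X;G;X;H=X;\mathsf{pair}(G,\mathsf{snd});H.$$
We show by induction on derivations that every computation is good, and that $[V]$ is good for every value $V$.

- The terms $\star$ and $[v]$ lie in $\mathcal G$, and $[x_i]=X;\mathsf{pr}_i$.
- If $N=X;G$, then $[!N]=X;\mathsf{cur}(G)$ by (5).
- The terms $[V]a.M=[V];\mathsf{rel};M$ and ${?V}.M=[V];\mathsf{ev};M$ and $c.M=c;M$ are sequences of good terms.
- For $a\langle y\rangle.M$, the hypothesis in context $\Gamma,y:\tau$ gives $M=X;[y];G$. Put $W=\mathsf{pair}(\mathsf{snd},\mathsf{fst};\mathsf{rel}):a(\tau)\,g\to g\,o(\tau)$. Then $[y]a;X;W=X;[y]$ by (1)–(3). Since $y$ is not free in $X;W;G$, (id) gives
$$a\langle y\rangle.M=a\langle y\rangle.([y]a;X;W;G)=X;W;G.\qquad∎$$

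## 4. The universal property

A *type model* in a CCC $\mathcal C$ consists of the following data.

- An object $[\![s]\!]$ for each memory type. We write $[\![\tau]\!]$ for $[\![o(\tau)]\!]$.
- Product cones $\mathsf{pr}_i:[\![s]\!]\to[\![\tau_i]\!]$ indexed by slots, with the identity as the cone for $o(\tau)$. These make $[\![st]\!]$ a product of $[\![s]\!]$ and $[\![t]\!]$.
- Maps $\mathsf{ev}:[\![s\,o(s\Rightarrow t)]\!]\to[\![t]\!]$ that exhibit $[\![s\Rightarrow t]\!]$ as an exponential.

A *model* also has maps $[\![c]\!]:[\![s]\!]\to[\![t]\!]$ and $[\![v]\!]:[\![\varepsilon]\!]\to[\![\tau]\!]$ for the constants. By Section 3, $\mathcal F$ has a *tautological* model, with $[\![s]\!]=s$, $[\![c]\!]=c$ and $[\![v]\!]=[v]$.

**Theorem 4.** *For every model in a CCC $\mathcal C$, exactly one functor $\mathcal F\to\mathcal C$ carries the tautological model to it. This functor is Cartesian closed.*

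*Proof. Uniqueness.* Such a functor preserves the product cones and evaluation maps, so it is Cartesian closed. Two such functors agree on $\star$, $\mathsf{ev}$ and the constants. They agree on $\mathsf{fst}$, $\mathsf{snd}$ and $\mathsf{rel}$, whose images are determined by their composites with the $\mathsf{pr}_i$. Agreement is preserved by composition and, by the universal properties in $\mathcal C$, by $\mathsf{pair}$ and $\mathsf{cur}$. By Lemma 3 the functors are equal.

*Existence.* We use λ-notation in $\mathcal C$. An element of $[\![s]\!]$ is a tuple indexed by the slots of $s$. Write $m\cdot n$ for concatenation of tuples and $a(d)$ for a singleton. Every element of $[\![st]\!]$ is uniquely of the form $m\cdot n$. Comparing components shows that concatenation is associative with unit $()$, and that $a(d)\cdot b(e)=b(e)\cdot a(d)$ for $a\ne b$.

For $V:\tau$ define $V^\circ:[\![\tau]\!]$, and for $M:s\Rightarrow t$ and $m:[\![s]\!]$ define $M^\circ(m):[\![t]\!]$, as follows:
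$$x^\circ=x,\qquad v^\circ=[\![v]\!](),\qquad (!M)^\circ=\lambda m.\,M^\circ(m),$$
$$\begin{aligned}
\star^\circ(m)&=m, & ([V]a.M)^\circ(m)&=M^\circ(m\cdot a(V^\circ)),\\
(a\langle x\rangle.M)^\circ(m\cdot a(x))&=M^\circ(m), & (h.M)^\circ(m\cdot n)&=M^\circ(m\cdot h^\circ(n)).
\end{aligned}$$
Here $h^\circ$ is $[\![c]\!]$ when $h=c$, and $V^\circ$ when $h={?V}$. In the pop clause, $x$ names a component of the argument.

Each instruction changes only the top of its argument, in a way that does not depend on the frame or on the later instructions. Induction on $M$ therefore gives
$$(6)\qquad (M^r)^\circ(m\cdot n)=m\cdot M^\circ(n),\qquad (M;N)^\circ(m)=N^\circ(M^\circ(m)).$$
So a producer $S$ acts by $m\mapsto m\cdot e$, where $e=S^\circ()$. Iterating the clauses, $[\vec x]$ acts by $m\mapsto m\cdot\vec x$, and $(\langle\vec x\rangle.M)^\circ(m\cdot\vec x)=M^\circ(m)$. The two sides of each law now have the same translation:

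| Law | Translation of both sides |
|---|---|
| id | $m\mapsto m$ |
| beta | $m\mapsto V^\circ(m)$ |
| force | $m\mapsto M^\circ(m)$, by β in $\mathcal C$ |
| thunk | $V^\circ$, by η in $\mathcal C$ |
| eta | $()\mapsto a(\lambda m.\,N^\circ(m\cdot e))$ |
| diag | $()\mapsto e\cdot e$ |
| term | $()\mapsto()$ |
| inter | $m\mapsto P^\circ(m)\cdot e$ |
| reloc | $()\mapsto b(V^\circ)$ |
| perm | $m\cdot a(y)\mapsto M^\circ(m\cdot b(V^\circ))$ |

By the defining clauses and (6), equality of translations is a congruence closed under sequencing and framing. Hence $M\mapsto M^\circ$ is a well-defined functor. The clauses show that it preserves $\mathsf{ev}$ and the constants. Translating $[\vec x];\mathsf{pr}_i=[x_i]$ shows that it preserves the projections. ∎

## 5. Proof of Theorem A

Suppose two type models in the same category agree on base types. Then exactly one family of isomorphisms between their objects is the identity on base types and commutes with all $\mathsf{pr}_i$ and $\mathsf{ev}$. This is the uniqueness of products and exponentials, applied recursively on types. Call this family the *comparison*.

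In a CCC with chosen structure and chosen objects for the base types, the formula for $|s|$ defines a *standard* type model. Its $\mathsf{pr}_i$ are composites of binary projections. Its $\mathsf{ev}$ is the rearrangement of $|s\,o(s\Rightarrow t)|$ into $|s|\times(|s|\to|t|)$, followed by evaluation. Strict functors preserve this construction.

**The functors.** Apply Theorem 4 to the standard type model in $\Lambda$, with the generators as constants. This gives a Cartesian closed functor $I:\mathcal F\to\Lambda$ with $I(s)=|s|$.

In $\mathcal F$, choose the structure of Lemma 2 and the objects $o(\alpha)$. Let $\kappa$ be the comparison from the tautological type model to the standard one. Freeness of $\Lambda$ gives a strict functor $J:\Lambda\to\mathcal F$ with
$$J(\alpha)=o(\alpha),\qquad J(c)=\kappa_s^{-1};c;\kappa_t,\qquad J(v)=\kappa_\varepsilon^{-1};[v];\kappa_{o(\tau)}.$$

**$JI\cong\mathrm{Id}$.** The functor $JI$ carries the tautological type model to the standard one. So the functor $M\mapsto\kappa_s;JI(M);\kappa_t^{-1}$ fixes all objects, all $\mathsf{pr}_i$ and all $\mathsf{ev}$. By the choice of $J$ it fixes the constants. By uniqueness in Theorem 4 it is the identity. Thus $\kappa$ is a natural isomorphism.

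**$IJ\cong\mathrm{Id}$.** The functor $IJ$ is Cartesian closed and fixes base types. The same recursion, now on simple types, gives isomorphisms $\mu_B:B\to IJ(B)$ that are identities on base types and commute with projections and evaluations. Hence $\Psi(f)=\mu;IJ(f);\mu^{-1}$ is a strict endofunctor of $\Lambda$ that fixes all objects.

In particular $\Psi$ fixes the standard type model. This says that $(\mu_{|s|})_s$ is the comparison from that model to its image under $IJ$. The family $(I\kappa_s)_s$ is also that comparison, so $\mu_{|s|}=I\kappa_s$. By the choice of $J$, it follows that $\Psi$ fixes the generators. By freeness $\Psi$ is the identity, so $\mu$ is a natural isomorphism. ∎

**Corollary 5.** *Two computations with the same context and type are equal if and only if their translations into $\Lambda$ are equal. In particular, $[V]a.a\langle x\rangle.M=\{V/x\}M$.*

*Proof.* Soundness was shown in Theorem 4. Conversely, write $M=X;G$ and $N=X;H$ by Lemma 3. Then $M^\circ(m)=G^\circ(m\cdot\vec x)$ and $N^\circ(m)=H^\circ(m\cdot\vec x)$. If these agree, then $I(G)=I(H)$, so $G=H$ because $I$ is faithful. For the last claim, structural induction gives $(\{V/x\}M)^\circ=\{V^\circ/x\}M^\circ$. ∎

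## 6. Strong normalisation

As in [1, Chapter 6], this section concerns the classic calculus, which has no base types, constants or separate values:
$$M,N ::= \star\mid x.M\mid [N]a.M\mid a\langle x\rangle.M.$$
The typing rules are those of Section 2, with any term $N$ in place of $V$ and a variable in place of $h$. A substitution $\theta$ acts as usual, except that $\theta(x.M)=\theta(x);\theta M$. Reduction is the closure under all contexts of
$$[N]a.a\langle x\rangle.M\to\{N/x\}M,\qquad [N]b.a\langle x\rangle.M\to a\langle x\rangle.[N]b.M,$$
where in the second rule $a\neq b$ and $x$ is not free in $N$.

**Theorem B.** *Every typed term $\Gamma\vdash M:s\Rightarrow t$ is strongly normalising (SN).*

By structural induction, $\theta(M;K)=\theta M;\theta K$, and substitutions compose as usual. Sequencing and substitution therefore send a redex and its contractum to a redex and its contractum. So $M\to M'$ implies
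$$K;M\to K;M',\qquad M;K\to M';K,\qquad \theta M\to\theta M'.$$
Applying the first two at each occurrence of $x$ shows that $N\to N'$ implies $\{N/x\}M\to^*\{N'/x\}M$. Reduction is finitely branching, so an SN term $M$ has a greatest reduction length $\nu(M)$.

From now on, $R,S,T$ denote memories of terms, which need not be closed or typed. A *listing* of $S$ is a term $[N_1]a_1\cdots[N_k]a_k$ with $a_1(N_1)\cdots a_k(N_k)=S$. Call a state $(S,M)$ *safe* if $L;M$ is SN for every listing $L$ of $S$.

**Lemma 6.**

(a) *If $(S,M)$ is safe, then $M$ and the entries of $S$ are SN.*

(b) *If $K$ and the entries of $S$ are SN, then $(S,\star)$ and $(S,x.K)$ are safe.*

(c) *If $(S\,a(N),M)$ is safe, then so is $(S,[N]a.M)$.*

(d) *If $N$ is SN and $(S,\{N/x\}M)$ is safe, then so is $(S\,a(N),a\langle x\rangle.M)$.*

*Proof.* (a) These are subterms of $L;M$.

(b) Every step takes place inside an entry or inside $K$, and preserves the form of the term.

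(c) A listing of $S$ followed by $[N]a$ is a listing of $S\,a(N)$.

(d) A listing of $S\,a(N)$ has the form $L;[N]a;L'$, where $L;L'$ lists $S$ and $L'$ has no push on $a$. We may assume that $x$ is not free in $L'$. For arbitrary data of this form, put
$$E=L;[N]a;L';a\langle x\rangle.M,\qquad C=L;L';\{N/x\}M.$$
We prove that $E$ is SN whenever $C$ and $N$ are, by induction on $\nu(C)+\nu(N)+\operatorname{length}(L')$, where length counts pushes. A step from $E$ is of one of four kinds.

- It is inside $M$, or inside an entry of $L$ or $L'$. Then $C$ takes a step, so $\nu(C)$ decreases.
- It is inside $N$. Then $\nu(N)$ decreases and $\nu(C)$ does not increase.
- It permutes the last push $[P]b$ of $L'$ with $a\langle x\rangle$. Then $L'$ shortens, $M$ becomes $[P]b.M$, and $C$ is unchanged.
- It is the beta step on $a\langle x\rangle$. Then $L'$ is empty and the result is $C$.

In the first three cases the reduct is SN by induction, and in the last by assumption. ∎

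Substituting $\star$ for $x$ in $[P].x.\langle y\rangle.K$ creates a redex out of material on both sides of $x$. We therefore test a term with both a memory and a continuation. Define, by recursion on types:

- A memory is *reducible at $s$* if it has the same slots as $s$ and each entry is reducible at the type of its slot.
- A *test for $t$* is a pair $(R,K)$ such that $(RT,K)$ is safe for every $T$ reducible at $t$.
- A term $M$ is *reducible at $s\Rightarrow t$* if $(RS,\,M;K)$ is safe for every $S$ reducible at $s$ and every test $(R,K)$ for $t$.

**Lemma 7.** *At every type, variables are reducible and reducible terms are SN.*

*Proof.* Use induction on the type $s\Rightarrow t$. By hypothesis, reducible memories at $s$ and at $t$ exist, and all their entries are SN.

If $(R,K)$ is a test for $t$, then $K$ and the entries of $R$ are SN by Lemma 6(a). So $(RS,x.K)$ is safe for every reducible $S$ by 6(b), and $x$ is reducible.

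By 6(b), $(\varepsilon,\star)$ is a test for $t$. If $M$ is reducible, then $(S,M)$ is therefore safe for some $S$, and $M$ is SN by 6(a). ∎

**Lemma 8.** *Let $\Gamma\vdash M:s\Rightarrow t$, and let $\theta$ send each variable of $\Gamma$ to a term reducible at its type. Then $\theta M$ is reducible at $s\Rightarrow t$.*

*Proof.* Use induction on the derivation. Let $S$ be reducible at $s$ and let $(R,K)$ be a test for $t$. We show that $(RS,\,\theta M;K)$ is safe.

- **$M=\star$.** Then $s=t$, and the claim is the definition of a test.
- **$M=[N]a.M'$.** By induction $\theta N$ is reducible. By induction again, $(RS\,a(\theta N),\,\theta M';K)$ is safe. Apply 6(c).
- **$M=a\langle x\rangle.M'$**, with $x$ fresh. Then $S=S'a(N)$, where $N$ is reducible and hence SN. The hypothesis for $\theta$ extended by $x\mapsto N$ says that $(RS',\{N/x\}(\theta M';K))$ is safe. Apply 6(d).
- **$M=x.M'$**, with $x:p\Rightarrow q$, $M':rq\Rightarrow t$ and $s=rp$. Split $S=S_0S_1$ accordingly. The hypothesis for $M'$ shows that $(RS_0,\,\theta M';K)$ is a test for $q$. Since $\theta(x)$ is reducible, $(RS_0S_1,\,\theta(x);\theta M';K)$ is safe. ∎

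*Proof of Theorem B.* By Lemma 7, Lemma 8 applies to the identity substitution. So $M$ is reducible, and hence SN. ∎

## Appendix. Independence of derivations

The translations in [1] are defined on derivations, and independence of the derivation is not discussed there. The following shows that Theorem A also holds when morphisms are unannotated typable terms.

**Proposition.** *In the calculus of Section 2, any two derivations of $\Gamma\vdash M:s\Rightarrow t$ are equal in the theory.*

*Proof.* By Corollary 5 it suffices to compare translations into $\Lambda$. We use unannotated terms whose free variables have fixed types.

Call a value *unambiguous at $\tau$* if all its derivations at $\tau$ have the same translation, and extend this to memories slot by slot. Call a state $(S,M)$ *unambiguous at $u$* if $M^\circ(S^\circ)$ is the same for all $s$ and all derivations of $S:s$ and $M:s\Rightarrow u$. We have three facts.

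1. The states $(S,[V]a.M)$, $(S\,a(V),a\langle x\rangle.M)$ and $(S,{?!N}.M)$ are unambiguous at $u$ if their respective successors $(S\,a(V),M)$, $(S,\{V/x\}M)$ and $(S,N;M)$ are. Indeed, each derivation of a state yields a derivation of its successor with the same translation.
2. If $S$ is unambiguous at $u$, so is $(S,\star)$.
3. Let $h$ be $c$, $?v$ or $?x$, with declared type $p\Rightarrow q$, and let $\vec y:q$ be fresh. If $S$ is unambiguous at $p$ and $(R\vec y,K)$ is unambiguous at $u$, then $(RS,h.K)$ is unambiguous at $u$. Indeed, each of its translations is a translation of $(R\vec y,K)$ with $h^\circ(S^\circ)$ substituted for $\vec y$.

Now a *test for $t$* is a triple $(R,K,u)$ such that $(RT,K)$ is unambiguous at $u$ for all $T$ reducible at $t$. A computation $M$ *passes* $s\Rightarrow t$ if $(RS,M;K)$ is unambiguous at $u$ for all such tests and all $S$ reducible at $s$. A value $V$ is *reducible at $\tau$* if it is unambiguous at $\tau$ and, when $\tau$ is an arrow, $?V$ passes $\tau$.

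By fact 3 and induction on types, variables and value constants are reducible, and each $c$ passes its type.

Suppose $M$ passes $s\Rightarrow t$. By fact 2, $(\varepsilon,\star,t)$ is a test, so $(\vec x,M)$ is unambiguous at $t$ for fresh $\vec x:s$. Thus all derivations of $M:s\Rightarrow t$ have the same translation. Together with fact 1, this also shows that $!M$ is reducible.

Finally, the induction of Lemma 8 shows that, under a reducible substitution, typed values are reducible and typed computations pass their types. The value cases were just proved. The cases $\star$, push and pop are unchanged, with fact 1 in place of Lemma 6(c,d). The case $h.M$ is the case $x.M$, since $\theta h$ passes its type. Taking the identity substitution proves the proposition. ∎
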